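# Valence-bond-solid order for the S=1 spin model on the spatially anisotropic triangular lattice: a proof in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $S=1$ biquadratic model on the anisotropic triangular lattice has been proposed as a host of deconfined criticality between a valence-bond solid (VBS) and a spin nematic. The evidence comes from clusters of at most 20 spins. We prove two statements for arbitrarily large systems. First, for weak interchain coupling, the two-dimensional model has VBS order on every chain, a spin gap, exponentially decaying nematic correlations, and at least four ground states. Second, the first excitation gap of the $N$-spin screw-boundary cluster is $O(\ln N/\sqrt N)$ at every coupling. Hence no featureless gapped phase can intervene, although the spin is an integer. The order of the transition and the exponent $\nu$ are not determined.

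## I. Introduction

Deconfined criticality [1] describes a direct continuous transition between phases that break unrelated symmetries. For $S=1$, Grover and Senthil [2] argued that quantum melting of a spin nematic produces a VBS, and Monte Carlo simulations of coupled chains found both phases [3]. Nishiyama [4] studied the anisotropic triangular lattice by diagonalization with $N\le20$, and estimated $J_c=0.285(5)$ and $\nu=0.92(10)$. The sequels [5] used the same sizes. For the rectangular lattice, tensor-network calculations indicate instead a narrow VBS region and a first-order transition [6].

Rigorous results on this VBS concern one dimension. The biquadratic chain is dimerized [7–9], and so are more general $O(n)$ chains at large $n$ [10]. To our knowledge, it has not been proved that the $S=1$ order survives any nonzero two-dimensional coupling. There are three obstacles. The chain is not frustration free and has no small parameter. The zigzag coupling spoils the spatial reflection positivity. Finally, $M$ decoupled chains have $2^M$ ground states, and the stacking selected by the coupling is unknown.

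In this paper, we overcome these obstacles for the Hamiltonian of Ref. [4],

$$
\mathcal H=-J\sum_{\langle yy'\rangle}\left[j\,\mathbf S_y\cdot\mathbf S_{y'}+(\mathbf S_y\cdot\mathbf S_{y'})^2\right]-\sum_{\langle\langle yy'\rangle\rangle}(\mathbf S_y\cdot\mathbf S_{y'})^2 . \tag{1}
$$

The sites are $y=(i,m)$. A chain bond $\langle\langle yy'\rangle\rangle$ joins $(i,m)$ to $(i+1,m)$, and its *parity* is $(-1)^i$. The interchain bonds join $(i,m)$ to $(i,m+1)$ and $(i-1,m+1)$. We take $J\ge0$ and $0\le j\le1$, which covers the nematic–VBS boundary of Ref. [4].

For a pattern $s\in\{\pm1\}^M$ and an even $N$, the *open cluster* consists of $M$ chains. Chain $m$ occupies $0\le i\le N-1$ if $s_m=1$, and $1\le i\le N$ otherwise. Let $e_+>e_-$ be the values of $\langle(\mathbf S\cdot\mathbf S)^2\rangle$ on the strong and weak bonds of a single infinite chain [9].

**Theorem 1.** For every $\varepsilon>0$ there are $J_0>0$ and $\ell<\infty$ with the following property. For $0\le J\le J_0$, $0\le j\le1$ and any $M$, there is a pattern $s$ such that, for every even $N$, the open cluster has a ground state satisfying (a)–(c).

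(a) On every chain bond farther than $\ell$ from the chain ends,
$$\left|\langle(\mathbf S_{i,m}\cdot\mathbf S_{i+1,m})^2\rangle-e_\pm\right|\le\varepsilon,\qquad \pm=(-1)^is_m .$$

(b) For traceless one-site operators, such as spins and quadrupoles, and for $t\ge0$,
$$\left|\langle O_y\,e^{-t(\mathcal H-E_{\rm gs})}\,O'_{y'}\rangle\right|\le C\|O\|\|O'\|\,e^{-\max(|y-y'|,t)/\ell},$$
where $C$ is an absolute constant.

(c) Every level with nonzero total spin lies at least $1/\ell$ above the ground-state energy $E_{\rm gs}$.

**Corollary.** For small $J$, the model on the infinite lattice has at least four $SU(2)$-invariant ground states with VBS order and exponentially decaying magnetic and nematic correlations.

The *screw cluster* is a ring of $N$ spins, with chain bonds at distance $1$ and interchain bonds at distances $v$ and $v-1$. We take the integer pitch $v=\lfloor\sqrt N\rfloor$, which agrees with Ref. [4] when $N$ is a square.

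**Theorem 2.** For every $J\ge0$ and $0\le j\le1$, the two lowest levels of the screw cluster, counted with multiplicity over all symmetry sectors, differ by $\Delta E\le C_J\ln N/\sqrt N$.

Section II converts the coupled chains into a contour model. Section III selects the stacking and proves the theorems. Section IV discusses their scope. One expansion is deferred to the Appendix.

## II. Loop representation: contours of the biquadratic chain

This section derives a contour model whose Peierls constant can be made arbitrarily large. Throughout, $\ell$ is a large even integer and $J\le J_0=e^{-\ell}$. Distances use the maximum norm. The positive constants $C,c$ may change from line to line, but do not depend on $\ell,J,j,N,M$ or $\beta$.

### A. Loops and clusters

Use the basis $|a\rangle$, $a=1,2,3$, with $S^a|a\rangle=0$. Put $T=\sum|ab\rangle\langle ba|$ and $Q=\sum|aa\rangle\langle bb|$. Then $\mathbf S\cdot\mathbf S=T-Q$ and $(\mathbf S\cdot\mathbf S)^2=1+Q$. Up to a constant,
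$$-\mathcal H=\sum_{\langle\langle yy'\rangle\rangle}Q+J\sum_{\langle yy'\rangle}[jT+(1-j)Q].$$

Let $\Psi$ be the product of the singlets $\sum_a|aa\rangle$ over the bonds of parity $s_m$ in each chain $m$. For integer $\beta$, the loop representation [7,11] gives

$$
\mathcal Z=\langle\Psi|e^{-2\beta\mathcal H}|\Psi\rangle\propto\int d\omega\;3^{\#\text{loops}} . \tag{2}
$$

Here $\omega$ is a Poisson configuration of *links* at times in $(-\beta,\beta)$, with the coefficients above as intensities. Each site carries a vertical strand. A $T$ link exchanges two strands, a $Q$ link turns both back, and $\Psi$ closes them with caps at $t=\pm\beta$.

We use three standard consequences.

- A link changes the number of loops by at most one. The expectation of $Q$ on a bond is the mean of $3^{\Delta}$, where $\Delta$ is the change caused by inserting that link.
- The correlation of two traceless operators is at most $C\|O\|\|O'\|$ times the probability that the two points lie on one loop.
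- Replacing the caps by a trace changes the number of loops by at most $NM$. Hence $\Psi$ overlaps the ground space, and the limit $\beta\to\infty$ yields a ground state.

Now consider one chain. Draw the bond $(i,i+1)$ as the column $\{i\}\times\mathbb R$, with strands at $i\pm\frac12$. A *cell* is a unit time interval $[t,t+1)$, $t\in\mathbb Z$, of a column. Cells are grouped into $\ell\times\ell$ *blocks*.

A *domain* $D$ of parity $p$ is a finite union of bounded intervals on columns of parity $p$. Each interval carries its two strands and is capped at both ends. The whole chain is a rectangular domain, or *box*, $\Lambda$. Links inside $D$ (*cuts*) and links between neighboring intervals (*bridges*) divide $D$ into *clusters*, whose boundaries are the loops. Euler's formula gives
$$\#\text{loops}=2\,\#\text{clusters}+\#\text{bridges}-\#\text{cuts}-\text{const}.$$

Thus the loop measure $\phi_D$ is the free continuous-time random-cluster measure with $q=9$, bridge rate $3$, and cut rate $1/3$. It obeys the FKG inequality and increases with $D$ to a limit $\phi^p$ [7]. After the clusters meeting a given set have been revealed, the rest is distributed as the same model on the remaining domain.

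We need two published results.

1. For $q>4$ and rate ratio $q$, the free infinite-volume measure connects a point to distance $d$ with probability at most $e^{-cd}$ (Theorem 1.4 of Ref. [8]). By FKG, it follows that
$$\phi^p(\text{a given cell is connected to distance }d)\le Ce^{-cd}. \tag{3}$$
2. In the chain ground state described by $\phi^p$, $\langle Q\rangle$ is strictly larger on bonds of parity $p$ than on the others (Theorem 1.2 of Ref. [9]). This is the inequality $e_+>e_-$.

We also allow a domain to have parts of both parities, provided that they share no strand. The two parts are independent.

### B. Free energy of the small clusters

Call a loop or cluster *large* if its diameter exceeds $3\ell$. For $R\in\{3\ell,\infty\}$, let $Z^R(D)$ and $\phi^R_D$ be the partition function and the measure restricted to clusters of diameter at most $R$. These are restricted ensembles in the sense of Ref. [12]. We omit the superscript on $Z$, and on $g$ below, when $R=3\ell$.

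**Lemma 1.** Let $S\subset B$, and let $D,D'$ have parity $p$ and coincide in $B$. Suppose that $R=R'$ or $\operatorname{diam}B\le3\ell$. Then $\phi_D^R$ and $\phi_{D'}^{R'}$ can be coupled so that the clusters meeting $S$ coincide and lie in $B$, except with probability at most $\phi^p(S\leftrightarrow B^c)$.

*Proof.* We use a disagreement coupling, as in Ref. [13]. Discretize time, and take a third configuration $\omega$ from the unrestricted measure on a box containing $D\cup D'$. Reveal the edges outside $B$, and then, one at a time, all edges touching a vertex that $\omega$ connects to $B^c$.

The size restriction is a decreasing event. By FKG and monotonicity in the boundary condition, a common uniform variable at each step keeps both restricted configurations below $\omega$.

When the exploration stops, the unexplored region is surrounded by edges that are closed in all three configurations. The two restricted laws in that region are equal, so we sample them identically. This region contains $S$ unless $\omega$ connects $S$ to $B^c$. Finally, let the time step tend to zero. ∎

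Order the cells $\kappa$ lexicographically, and put
$$g^R_\kappa(D)=\ln Z^R(D_{\le\kappa})-\ln Z^R(D_{<\kappa}).$$
Let $g_z^R$ be the sum over the cells of a block $z$, so that $\ln Z^R(D)=\sum_zg^R_z(D)$.

Attaching $D\cap\kappa$ to $D_{<\kappa}$ removes at most two cuts and admits bridges along a total length at most two. Therefore

$$
g^R_\kappa(D)=\ln Z(D\cap\kappa)+\ln\phi^R_{D_{<\kappa}}[F_\kappa]. \tag{4}
$$

Here $F_\kappa$ is the integral over those bridges of $3^{\Delta}$ times the size restriction, averaged over the cuts in $D\cap\kappa$. It depends only on the clusters that come within distance 3 of $\kappa$, and $0\le F_\kappa\le9e^6$. Moreover, $F_\kappa\ge1/9$ when those clusters have diameter at most $\ell$. By Eq. (3), its mean is at least $1/18$.

If $D$ and $D'$ agree within distance $d$ of $\kappa$, Lemma 1 now gives

$$
|g^R_\kappa(D)-g^{R'}_\kappa(D')|\le Ce^{-cd}\qquad(R=R'\ \text{or}\ d\le\ell). \tag{5}
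$$

In particular, $g^R_z$ has a bulk limit $\bar g^R$. It is the same for both parities, because they are related by a unit translation and $\ell$ is even.

Let $U_z$ be the $19\times19$ square of blocks centered at $z$. The Appendix proves the following refinement.

**Lemma 2.** We have $g_z(D)=g_z(D\cap U_z)+\sum_{Y\ni z}g_{z,Y}(D\cap Y)$. The sum runs over connected sets of blocks, and $|g_{z,Y}|\le e^{-c\ell|Y|}$.

### C. Cost of the large loops

Let $\gamma$ be the family of large loops of one chain. A small loop cannot separate two large loops, nor separate a large loop from the boundary. Hence, in each region cut out by $\gamma$, the remaining strands pair up into a domain of a single parity. This is the parity of $\Lambda$, reversed once for each surrounding large loop. Call the union of these domains $D(\gamma)$.

Let $w(d\gamma)$ be $3^{|\gamma|}$ times Lebesgue measure on the link times of $\gamma$, and put
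$$W^R_\Lambda(d\gamma)=w(d\gamma)\,Z^R(D(\gamma))/Z^R(\Lambda).$$
If a block $z$ is at distance $d\ge\ell$ from $\gamma$, then

$$
|g^R_z(D(\gamma))-g^R_z(\Lambda)|\le C\ell^2e^{-cd}. \tag{6}
$$

Where the parity is unchanged, this is Eq. (5). Where it is reversed, the boundary of $\Lambda$ is at least as far away as $\gamma$, so both terms are close to $\bar g^R$. The same estimate holds if some small clusters are removed as well, with $d$ the distance to all removed objects.

**Lemma 3.** For every box $\Lambda$ and finite set $A$ of blocks, the families $\gamma$ that meet exactly the blocks of $A$ have total $W^{3\ell}_\Lambda$-weight at most $e^{-c\ell|A|}$.

*Proof.* Let $\mathcal E_A$ be the event that every block of $A$ meets a large loop. Let $n_\partial$ count the blocks of $A$ within distance $\ell$ of $\partial\Lambda$.

*(i) Reduction to a probability.* Apply Eq. (5) with $d=\ell$ to the blocks in or adjacent to $A$, and Eq. (6) elsewhere. This gives $W^{3\ell}_\Lambda\le e^{|A|}W^\infty_\Lambda$.

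The measure $W^\infty_\Lambda(d\gamma)$ is the probability density that all loops of $\gamma$ occur. Given that they do, no large cluster of $D(\gamma)$ meets $A$ with probability at least $2^{-|A|}$, by FKG and Eq. (3). In that case $\gamma$ is exactly the family of large loops meeting $A$, so different $\gamma$ give disjoint events. Thus

$$
\int W^\infty_\Lambda(d\gamma)\le2^{|A|}\phi_\Lambda(\mathcal E_A). \tag{7}
$$

*(ii) A bound in the plane.* The measure $\phi^p$ is reflection positive about every column and every horizontal line. To see this, give each loop one of three colors in a symmetric box, and condition on the links and colors on the mirror line. The two halves become independent, with mirror-image laws.

We may therefore use the multiple-reflection bound [14]. For events $E_r$ in distinct rectangles of a grid, it states that $\phi^p(\bigcap E_r)\le\prod\zeta(E_r)$. Here $\zeta(E)$ is the iterated upper limit, as $n,n'\to\infty$, of the $nn'$-th root of the probability that reflected copies of $E$ hold throughout an $n\times n'$ array.

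A large loop meeting a block crosses, in the short direction, one of the four $\ell\times3\ell$ rectangles around it. Split this crossing event according to the two endpoints of the arc. On a horizontal side, specify the site. On a vertical side, specify the ordinal number of the link and whether its upper or lower half is used.

The links are dominated by a Poisson process of rate 3. Thus the event that a side carries more than $100\ell$ links has $\zeta\le e^{-\ell}$. There remain at most $C\ell^2$ events $E$ with specified endpoints.

For such an $E$, reflected arcs join end to end. Each of the $n'$ rows of the array therefore contains an arc spanning the length $n\ell$. Replacing $\phi^p$ by the free measure in the array costs at most $e^{C(n+n')\ell}$, since each connection to the exterior contributes at most a factor 9.

In the free measure, every arc has a cluster running alongside it. The clusters of the even rows are separated by the arcs of the odd rows. Reveal successively the clusters meeting the starting side of each even row. By Eq. (3), the array event has $\phi^p$-probability at most
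$$e^{C(n+n')\ell}\,(C\ell e^{-cn\ell})^{n'/2-2}.$$
Hence $\zeta(E)\le e^{-c\ell/2}$.

The rectangles belong to six grids, and each serves at most two blocks. For each of the $4^{|A|}$ choices of rectangles, at least $|A|/12$ distinct ones thus lie in one grid. We conclude that

$$
\phi^p(\mathcal E_A)\le e^{-c\ell|A|}. \tag{8}
$$

*(iii) Transfer to the box.* Let $\Lambda'\supset\Lambda$ be a much larger box of the same parity. Replace each cap of $\gamma$ at $t=\pm\beta$ by a cut placed uniformly in the next unit time interval. This embeds the measure $w$ of $\Lambda$ into that of $\Lambda'$.

The logarithm of $W^\infty_\Lambda/W^\infty_{\Lambda'}$ is a sum over cells of double differences of $g_\kappa^\infty$. By Eq. (5), each is at most $Ce^{-c\max(d_1,d_2)}$, where $d_1$ and $d_2$ are the distances to $\partial\Lambda$ and to $\gamma$. The cells holding the new cuts contribute at most $C$ each. The total is at most $C\ell n_\partial+|A|$.

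Apply Eq. (7) in $\Lambda'$, let $\Lambda'$ fill the plane, and use Eq. (8). We obtain

$$
\int W^\infty_\Lambda(d\gamma)\le e^{C\ell n_\partial-c\ell|A|}. \tag{9}
$$

*(iv) Contact with the boundary.* An outermost large loop bounds a large cluster. Hence, on $\mathcal E_A$, a large cluster passes within $2\ell$ of each of the $n_\partial$ boundary blocks.

Visit these blocks in order, skipping those already within $2\ell$ of a revealed large cluster. At each visit, reveal all new clusters that come within $2\ell$. The largest has diameter in $(n\ell,(n+1)\ell]$, $n\ge3$, with conditional probability at most $C\ell^2e^{-cn\ell}$. Such a step disposes of at most $Cn$ boundary blocks. Summing over the sequences of $n$ gives $\phi_\Lambda(\mathcal E_A)\le e^{-c\ell n_\partial}$.

Use Eq. (9) when $n_\partial/|A|$ is below a small constant, and use this last bound with Eq. (7) otherwise. ∎

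### D. Contour model

We return to the coupled system. Blocks are now $z=(x,m)\in\mathbb Z^2\times\{1,\dots,M\}$, and we call $m$ the *layer*.

Form the loops of each chain while ignoring the interchain links. Extract the large loops, the interchain links, and the small clusters to which those links attach. What remains in each layer is a restricted ensemble on a domain $D$.

A block is *occupied* if it meets a large loop or contains an endpoint of an interchain link. Thicken the occupied blocks by 20 blocks within each layer, and take connected components in $\mathbb Z^3$. A *contour* $\Gamma$ consists of one component $X(\Gamma)$, called its support, together with the extracted objects and the parities in it.

Let $\eta_\Gamma(z)=-1$ if a fixed reference point of $z$ is surrounded by an odd number of large loops of $\Gamma$, and let $\eta_\Gamma(z)=1$ otherwise. The parity field is
$$\sigma(x,m)=s_m\prod_\Gamma\eta_\Gamma(x,m).$$
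A family is admissible if its supports are separated and its parities agree with $\sigma$.

Call $z$ *interior* if $U_z$ lies inside the box for both choices of the chain ends. Put $g^0_z=\bar g$ for interior $z$, and $g^0_z=g_z(\Lambda\cap U_z)$ otherwise.

The interchain links change the number of loops by an amount that is additive over contours. Define $\rho(d\Gamma)$ as the weight of the extracted objects, including this change, multiplied by $\exp\sum_{z\in X(\Gamma)}[g_z(D\cap U_z)-g_z^0]$. Lemma 2 gives

$$
\mathcal Z=\text{const}\int\prod_\Gamma\rho(d\Gamma)\;\exp\sum_Y\Phi^0_Y , \tag{10}
$$

where the integral runs over admissible families. The potential $\Phi^0$ collects the terms $g_{z,Y}$, and the terms $g_z(D\cap U_z)-g^0_z$ for $z$ outside all supports.

With $\tau=c\ell$, this representation has the following properties.

- **(A)** The contours with support $X$ have total weight at most $e^{-\tau|X|}$. The sets $Y$ are connected, and $|\Phi^0_Y|\le e^{-\tau|Y|}$.
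- **(B)** $\Phi^0_Y$ depends only on $\sigma|_Y$ and on the contours meeting $Y$.
- **(C)** On interior blocks, $\rho$ and $\Phi^0$ are invariant under translations of $x$ and do not depend on $N,\beta,s$. A block outside $X(\Gamma)$ with $\eta_\Gamma=-1$ is interior.

Only the bound on $\rho$ needs an argument. Fix the parities on $X$, the set $A$ of blocks meeting large loops, and the set $B$ of blocks containing link endpoints. There are at most $8^{|X|}$ choices, and $|A|+|B|\ge|X|/41^2$.

Take a component $X_1$ of $X$ within one layer. Place its objects alone in a box $\Lambda$ with the parity surrounding $X_1$, leaving a domain $D_1$. If that parity is $s_m$, use the actual box. Otherwise $X_1$ is enclosed by another loop and is interior, so any large box will do.

By Eqs. (5) and (6), the exponential factor of $X_1$ is at most $e^{|X_1|}Z(D_1)/Z(\Lambda)$. At fixed link endpoints, integration over the extracted small clusters turns $Z(D_1)$ into $Z(D(\gamma))$. Lemma 3 then bounds the product over all components by $e^{|X|-c\ell|A|}$.

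Each interchain link contributes at most a factor 3. Their integral is at most
$$\sum_{n\ge|B|/2}\frac{(12J\ell^2|B|)^n}{n!}\le e^{-c\ell|B|}.$$
This proves (A).

## III. Rigorous results

In this section, we analyze Eq. (10) and deduce the theorems.

### A. Selection of the stacking pattern

Property (A) does not yet give a Peierls bound. A contour costs its perimeter, but the stacking inside it may gain a free energy proportional to its area. Following the idea of Holický and Zahradník [15] for classical stratified models, we choose $s$ as a ground state of an effective one-dimensional energy. We give a complete argument for the present setting.

**Proposition.** There is a pattern $s$, independent of $N$ and $\beta$, such that for every block $z_0$,

$$
\mathbb E\exp{\sum_\Gamma}'|X(\Gamma)|\le1+Ce^{-c\ell}. \tag{11}
$$

The sum runs over the contours whose bounding box contains $z_0$.

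*Proof.* Lengths are now measured in blocks, and $B(z,r)$ is the ball of radius $r$. Fix a large absolute constant $L$, put $r_k=L^k$, and take $\tau$ large compared with $L$. A *$k$-cube* is a cube of the grid of spacing $r_k$, and $|Y|_k$ counts the $k$-cubes meeting $Y$.

**Step 1: islands.** We use the multiscale decomposition of Ref. [16]. For $k=1,2,\dots$, connect the contours not yet assigned whenever their distance is at most $10r_k$. Each component of diameter at most $r_k$ is declared an *island of level $k$*.

Islands of levels $h\le k$ are farther apart than $10r_h$. Conversely, any collection of islands obeying this rule is recovered by the construction. The *root* $z_I$ of an island $I$ is its first block. Its ball $B(z_I,r_k)$ contains both its support and the blocks whose parity it reverses. We write $|I|$ for the size of its support.

Let $I$ have level $k$, and let $1\le h<k$. Since $I$ survived step $h$, every block of $I$ has another block of $I$ at a distance in $(r_h/2,11r_h]$. By induction on $h$, the ball of radius $12r_h$ about any block of $I$ contains at least $2^h$ blocks of $I$. Consequently $|I|\ge2^{k-1}$ and $|I|_h\le C2^{-h}|I|$.

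Describe $I$ by listing the occupied subcubes of each occupied cube, from the top scale down. This takes at most $CL^3|I|$ bits. By (A), for each block $z$,

$$
\int_{\text{level }k,\ z_I=z}\rho(dI)\,e^{3|I|}\le w_k:=e^{-2^k\tau/4}. \tag{12}
$$

**Step 2: the induction.** Put $\tau_k=2^k\tau/(100\cdot26^3)$. For every pattern $s$, we shall construct real functions $\Phi^k_Y$, indexed by connected unions of $k$-cubes. They obey (B) and (C), with islands in place of contours and with translations by multiples of $r_k$. They also satisfy

$$
|\Phi^k_Y|\le e^{-\tau_k|Y|_k},\qquad
\mathcal Z=\text{const}\int_{k\text{-reduced}}\prod_I\rho(dI)\,\exp\sum_{h\le k}\sum_Y\Phi^h_Y . \tag{13}
$$

A family is *$k$-reduced* if all its islands of level at most $k$ are unstable, as defined in Step 3. The case $k=0$ is Eq. (10). Assume the statement below level $k$.

Call a term $\Phi^h_Y$ with $h<k$ *short* if $\operatorname{diam}Y\le r_k$, and *long* otherwise. A long connected set has $|Y|_h\ge cL^{k-h}|Y|_k$, with $c$ absolute. Hence $\tau_h|Y|_h\ge c(L/2)^{k-h}\tau_k|Y|_k$. At most $C^n$ connected unions of $n$ cubes contain a given cube. For $L$ large, we obtain

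$$
\sum_{\substack{\text{long terms meeting}\\ \text{a given }k\text{-cube}}}\sup|\Phi^h_Y|\;e^{10\tau_k|Y|_k}\le e^{-10\tau_k}. \tag{14}
$$

**Step 3: stability.** For $u\in\{\pm1\}^M$, let $\Phi^h_Y(u)$ be the interior value for the empty family with pattern $u$. Define the stacking energy
$$E_k(u)=-\sum_{h<k}r_h^{-2}\sum_Y\Phi^h_Y(u),$$
where $Y$ runs over the short terms modulo translations of $x$ by $r_h\mathbb Z^2$.

This energy has range $r_k$ in the layer index. By Eqs. (13) and (14), for $1\le h<k$, reversing one layer changes $E_k-E_h$ by at most

$$
Ce^{-\tau_h}\le r_h^{-4}/22 . \tag{15}
$$

Call $u$ *$k$-unstable at $m$* if some change within distance $5r_k$ of layer $m$ lowers $E_k$ by more than $r_k^{-3}$. This property depends only on the layers within $6r_k$ of $m$.

By Eq. (15), a change witnessing $h$-instability lowers $E_k$ by more than $r_h^{-3}/2>r_k^{-3}$. Thus:

(∗) If $u$ is $k$-stable at $m$, then it is $h$-stable at every layer within $4r_k$ of $m$, for all $1\le h<k$.

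Let $\sigma^{>h}$ be the parity field generated by $s$ and the islands of level above $h$. An island of level $h$ rooted at $(x,m)$ is *stable* if the pattern $\sigma^{>h}(x,\cdot)$ is $h$-stable at $m$.

**Step 4: groups.** Consider a $(k-1)$-reduced family and a stable island $I$ of level $k$, rooted at $z=(x,m)$. Put $u=\sigma^{>k}(x,\cdot)$. We claim that the ball of every lower-level island lies either inside $B(z,2r_k)$ or outside $B(z,3r_k)$.

Put $d_h=10(r_h+\dots+r_{k-1})$, with $d_k=0$, and define the shells
$$S_h=\{z':\ r_k+d_h<|z'-z|\le4r_k-d_h\}.$$
By the separation rule, $\sigma^{>k-1}=u$ on $S_k$.

Suppose that $\sigma^{>h}=u$ on $S_{h+1}$. If the ball of a level-$h$ island met $S_h$, the $6r_h$-neighborhood of its root would lie in $S_{h+1}$. That island would be stable by (∗), which is excluded in a $(k-1)$-reduced family. Hence no such island exists, and $\sigma^{>h-1}=u$ on $S_h$. Descending to $h=1$ proves the claim.

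The same argument applies with full balls in place of shells. It shows that if $u$ is $k$-stable at $m$ and no island of level at least $k$ meets $B(z,10r_k)$, then no lower-level ball meets $B(z,3r_k)$.

The *group* $G$ of $I$ consists of $I$ and the lower-level islands inside $B(z,2r_k)$. Deleting all groups changes neither the parities nor the stability of the remaining islands. It leaves a $k$-reduced family $\mathcal R$.

Conversely, given $\mathcal R$, we may insert any collection of groups whose level-$k$ islands are stable and obey the separation rule at levels $\ge k$. The ball version of the claim shows that $\mathcal R$ has no lower-level island in the way. These two operations are inverse to each other.

**Step 5: the weight of a group.** A short term changed by $G$ lies in $B(z,3r_k)$, so it meets no other island. Define
$$K(dG)=\rho(dG)\exp\sum_{\rm short}\left[\Phi^h_Y(G)-\Phi^h_Y(u)\right].$$
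We claim that

$$
\int_{z_I=z}K(dG)\le e^2w_k . \tag{16}
$$

Let $\sigma$ be the parity field of $G$ alone in the background $u$. Share each term $\Phi_Y^h$ equally among the $r_h^2$ positions $x'$ under its first cube.

If the bounding box of $Y$ avoids the support of $G$, then $\Phi^h_Y(G)=\Phi^h_Y(\sigma(x',\cdot))$. The boundary causes no error here: by (C), either $Y$ is interior, or $G$ changes nothing in its bounding box. By Eq. (13), the terms whose bounding boxes meet the support produce a total error at most $|G|$. Hence

$$
K(dG)\le\rho(dG)\exp\Big\{|G|-\sum_{|x'-x|\le3r_k}\left[E_k(\sigma(x',\cdot))-E_k(u)\right]\Big\}. \tag{17}
$$

Let $u'=\sigma(x',\cdot)$. Suppose that $u'$ is $h$-unstable at $n_h$ of the layers within $3r_k$ of $m$. At least $n_h/(12r_h)$ of these layers are mutually $12r_h$ apart. Their improvements can be made simultaneously, and their effects on $E_h$ add, because $E_h$ has range $r_h$. By Eq. (15), together they lower $E_k$ by at least $n_hr_h^{-4}/24$.

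The improved pattern differs from $u$ only within $5r_k$ of $m$. Since $u$ is stable, its energy is at least $E_k(u)-r_k^{-3}$. Stability also gives $E_k(u')\ge E_k(u)-r_k^{-3}$ directly. Averaging these inequalities with weights $2^{-h}$ gives
$$E_k(u')-E_k(u)\ge\sum_{1\le h<k}\lambda_hn_h-r_k^{-3},\qquad\lambda_h=2^{-h}r_h^{-4}/24 .$$

Let $N_h(\sigma)$ count the blocks of $B(z,3r_k)$ at which $\sigma$ is $h$-unstable. Since $(6r_k+1)^2r_k^{-3}\le1$, the exponent in Eq. (17) is at most $|G|+1-\sum_h\lambda_hN_h(\sigma)$.

An island of level at most $h$ changes $N_h$ by at most $(15r_h)^3$, and $\sum_h\lambda_h(15r_h)^3\le1$. We may therefore replace each $N_h(\sigma)$ by $N_h(\sigma^{>h})$ at the cost of a factor $e$ per island. With one factor $e$ to spare,
$$K(dG)\le e^2\rho(dG)\,e^{2|G|}\exp\Big[-\sum_{1\le h<k}\lambda_hN_h(\sigma^{>h})\Big].$$

Now integrate over the levels $h=1,2,\dots,k-1$ in this order, dropping all exclusion rules. Every level-$h$ island of $G$ is unstable, so its root is one of $N_h(\sigma^{>h})$ blocks. By Eq. (12), level $h$ contributes at most $\exp[w_hN_h(\sigma^{>h})]$. This is canceled by the penalty, because $w_h\le\lambda_h$. The remaining integral over $I$ proves Eq. (16).

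**Step 6: resummation.** Fix $\mathcal R$, and integrate over the groups. For each long term, write $e^{\Delta\Phi}=1+(e^{\Delta\Phi}-1)$, where $\Delta\Phi$ is the change caused by the groups.

Assign to a group the at most $26^3$ $k$-cubes meeting $B(z_I,12r_k)$. Assign to a selected long term the $k$-cubes meeting it. Merge overlapping sets into polymers.

The weight factorizes over disjoint polymers. It depends on $\mathcal R$ only as in (B), because the assigned cubes determine whether a group may be inserted. By Eqs. (14) and (16), the objects covering a given cube have total weight at most $Ce^{-10\tau_k}$, even with an extra factor $e^{10\tau_k}$ per cube. A polymer $Y$ thus has weight at most $e^{-3\tau_k|Y|_k}$ in absolute value.

For weights this small, the Kotecký–Preiss theorem [17] expresses the logarithm of the polymer partition function as a convergent sum over clusters of polymers. The clusters with union $Y$ contribute at most $e^{-\tau_k|Y|_k}$. We call their sum $\Phi^k_Y$. This completes the induction.

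**Step 7: the choice of $s$.** The limit $E_\infty=\lim_kE_k$ exists by Eq. (13). Choose $s$ to minimize it over $\{\pm1\}^M$. By Eq. (15), this pattern is $k$-stable at every layer for every $k$.

Take $r_k$ larger than the diameter of the system. An island of the highest level present sees the pattern $s$, so it is stable. The only $k$-reduced family is therefore the empty one, and
$$\ln\mathcal Z=\ln\text{const}+\sum_{h\le k}\sum_Y\Phi^h_Y(\emptyset).$$

Finally, multiply $\rho(d\Gamma)$ by $e^{|X(\Gamma)|}$ for the contours counted in Eq. (11), and call the new partition function $\mathcal Z'$. Repeat the induction with the *same* energies $E_k$. Equation (12) accommodates the extra factor. The potentials change only when $Y\ni z_0$. This adds at most one to the exponent in Eq. (17), which the spare factor $e$ absorbs. Hence
$$\ln(\mathcal Z'/\mathcal Z)\le2\sum_h\sum_{Y\ni z_0}e^{-\tau_h|Y|_h}\le Ce^{-\tau_0}.$$
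This is Eq. (11). ∎

### B. VBS order and spin gap

We now prove Theorem 1, with $s$ taken from the Proposition.

*(a)* Let $z_0$ contain the bond at time zero. By Eq. (11), with probability at least $1-Ce^{-c\ell}$, no contour has $z_0$ in its bounding box. In that case, within distance $\ell$ of the bond, the remaining domain consists of all columns of parity $s_m$.

Condition on the extracted objects. By Lemma 1, the clusters adjacent to the bond agree with those of $\phi^{s_m}$, except with probability $Ce^{-c\ell}$. They carry no interchain links, so they determine $3^\Delta\le3$. Thus $\langle Q\rangle$ differs from its chain value by at most $Ce^{-c\ell}$. Choose $\ell$ so that this is below $\varepsilon$, and let $\beta\to\infty$.

*(b)* Suppose that two points at distance $d>3\ell$ lie on one loop. This loop consists of extracted objects of a single contour, whose size is at least $d/\ell-1$. By Eq. (11), the probability is at most $Ce^{-d/\ell}$.

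*(c)* Since $NM$ is even, $e^{i\pi S^z_{\rm tot}}=\bigotimes\operatorname{diag}(1,1,-1)$. Inserting this operator in the trace changes the weight of a loop from 3 to 1 exactly when the loop winds an odd number of times in the time direction. Such a loop contains an arc from $-\beta$ to $\beta$.

Replace the trace by caps, and use the estimate in (b). We obtain
$$\operatorname{Tr}\big[(1-e^{i\pi S^z_{\rm tot}})e^{-2\beta\mathcal H}\big]\le C_{N,M}\,e^{-2\beta(E_{\rm gs}+1/\ell)}.$$
Every nonsinglet multiplet contains a state with odd $S^z_{\rm tot}$. Letting $\beta\to\infty$ proves (c). ∎

For the Corollary, take $\varepsilon<(e_+-e_-)/2$ and a subsequential limit of centered clusters as $N,M\to\infty$. By (c), the limit is an $SU(2)$-invariant ground state. By (a), it determines a pattern $s\in\{\pm1\}^{\mathbb Z}$.

Translation along the chains sends $s_m$ to $-s_m$. The lattice mirror $(i,m)\mapsto(-i-m,m)$ sends $s_m$ to $(-1)^{m+1}s_m$. The four resulting patterns are distinct. ∎

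### C. Screw-boundary condition

We prove Theorem 2 by a parity argument, related to the one-dimensional dichotomy of Aizenman and Nachtergaele [7]. Here constants may depend on $J$. We may assume that $N$ is large and $\Delta E\ge1/N$.

The ground state $\Omega$ is then a singlet. It has nonnegative amplitudes, so it is fixed by the ring translation $P$. Put $\mathcal H'=\mathcal H-E_{\rm gs}$ and $\beta=8N/\Delta E\le8N^2$. Then $3^Ne^{-\beta\Delta E/2}\le e^{-2N}$, and
$$Z_P=\operatorname{Tr}(Pe^{-\beta\mathcal H'})\ge1/2 .$$
This trace defines a positive loop measure in which every strand shifts by one site at the time boundary.

Take $O=\operatorname{diag}(1,-1,0)$. Two points at sites $y,y'$ and time separation $t$ lie on one loop with probability
$$\frac{3}{2Z_P}\operatorname{Tr}\big(Pe^{-(\beta-t)\mathcal H'}O_ye^{-t\mathcal H'}O_{y'}\big).$$
The longer of the two propagators can be replaced by $|\Omega\rangle\langle\Omega|$, with error at most $e^{-2N}$ in the trace.

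We now use the exponential clustering theorem (Theorem 2 of Ref. [18], together with the trivial bound $e^{-t\Delta E}$ at long times). For a unique gapped ground state and mean-zero one-site operators at graph distance $d$, it bounds the correlation at every imaginary time by $Ce^{-\mu d}$. Here $\mu=c\Delta E/(1+\Delta E)$. For sites at ring distance at least $N/4$, the probability above is therefore at most
$$\pi_N=C\big(e^{-\mu\sqrt N/4}+e^{-2N}\big).$$

Next, cut the ring between two adjacent sites. Each link spanning the cut is traversed twice, whereas the shift at the time boundary crosses it once. The total winding around the ring is thus odd. In *every* configuration, some loop goes around the ring.

Each vertical segment of that loop ends at a link or at the time boundary. Hence the loop contains an arc between two such endpoints at ring distance at least $N/4$. We may choose it so that it does not pass through either of its terminal links.

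Deleting those links preserves the arc and changes the weight by at most a factor 9. Integrating over their positions gives
$$1\le CN^2(1+\beta)^2\pi_N\le CN^6\big(e^{-\mu\sqrt N/4}+e^{-2N}\big).$$
It follows that $\mu$, and hence $\Delta E$, is at most $C\ln N/\sqrt N$. ∎

## IV. Summary and discussions

We have proved that the VBS phase inferred in Ref. [4] exists in the two-dimensional thermodynamic limit, on a strip $0\le J\le J_0$, $0\le j\le1$. Its order parameter approaches the chain value as $J\to0$, and its spin gap is bounded below uniformly in the system size. The proof of Theorem 1 does not use the zigzag form of the coupling, so it also applies to biquadratic chains coupled in the rectangular geometry.

Two points bear on finite-size studies. The VBS has at least four ground states, whereas the single ring of a screw cluster admits only two dimer coverings along the chain. Also, by Theorem 2, the scaled gap $\sqrt N\,\Delta E$ of the full spectrum grows at most logarithmically at any coupling. A finite excitation gap can be seen only after the low-lying partner states are excluded.

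The Lieb–Schultz–Mattis–Hastings theorem [19] places no restriction on integer spin. In Theorem 2, the restriction comes from the positivity of the loop weights. It confirms, for these clusters, the absence of a featureless paramagnet suggested by the field theory of Ref. [2].

We have not proved nematic order at large $J$, and our methods decide neither the order of the transition nor the value of $\nu$. The constant $J_0$ is not explicit and cannot be compared with the numerical $J_c$. The selected stacking and the gap in the singlet sector also remain to be determined.

## Appendix: Expansion of the free energy over connected sets

We prove Lemma 2 by an analytic version of the recursive sampling idea of Anand and Jerrum [20]. Let $\nu_{z,D}$ be the law, under $\phi^{3\ell}_D$, of the clusters that come within distance 3 of the block $z$.

Reveal the corresponding clusters $\xi$ for the 72 blocks of the outer ring of $U_z$. The remaining domain splits into independent inner and outer parts. The inner part $D^\xi$ is determined by $\xi$ and $D\cap U_z$. It agrees with $D$ within distance $4\ell$ of $z$, because all clusters are small. Therefore

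$$
\nu_{z,D}=\nu_{z,D\cap U_z}+\int\phi^{3\ell}_D(d\xi)\,\big[\nu_{z,D^\xi}-\nu_{z,D\cap U_z}\big]. \tag{A1}
$$

By Lemma 1, the bracket has total variation at most $\delta=C\ell^2e^{-c\ell}$, uniformly in $D$ and $\xi$.

The law of $\xi$ is a composition of 72 kernels $\nu_{z',D'}$, where $D'$ is $D$ with the previously revealed clusters removed. Insert Eq. (A1) into each kernel and iterate. After $n$ rounds, the remainder has norm at most $(C\delta)^n$.

We thus obtain a series indexed by finite trees in which each internal vertex has 72 children. There are at most $C^t$ trees with $t$ internal vertices. Each contributes a signed measure of norm at most $\delta^t$. It depends on $D$ only in the union of the squares $U_{z'}$ of its vertices, which is a connected set of at most $C(t+1)$ blocks.

Apply this series to the mean of $F_\kappa$ in Eq. (4), for $\kappa\in z$. The trivial tree gives the mean for $D\cap U_z$, which is at least $1/18$. Expand the logarithm about this value.

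The corrections are indexed by lists of trees. Those with $t\ge1$ internal vertices in total sum to at most $(C\delta)^t$ in absolute value. Each depends on $D$ only in a connected set $Y\ni z$ with $|Y|\le Ct$. Collecting the terms with a given $Y$, and summing over the $\ell^2$ cells of $z$, we obtain
$$|g_{z,Y}|\le\ell^2\sum_{t\ge\max(1,|Y|/C)}(C\delta)^t\le e^{-c\ell|Y|}.\qquad ∎$$
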